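\documentclass{amsart}

\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Unexpected local extrema in every large degree]
{Unexpected local extrema for the Sendov conjecture in every large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial $P$ with all roots in the closed unit disk, let $d(P)$ be the greatest distance from a root of $P$ to the set of its critical points. The polynomials $z^n+a$ with $|a|=1$ maximize $d$. Miller found other local maxima of $d$ in nine degrees between $8$ and $26$.

We prove that other local maxima, with real coefficients, exist in every sufficiently large degree. Allowing complex coefficients, we prove that the number of local maxima (up to rotation) grows at least linearly with the degree, and that their values become dense in $[7/8,1]$.
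\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $S(n)$ denote the complex polynomials of degree $n\ge2$ whose roots lie in the closed unit disk, and let
\[
d(P)=\max_{P(z)=0}\ \min_{P'(\zeta)=0}|z-\zeta|.
\]
Sendov conjectured in 1958 that $d\le1$ on $S(n)$. Phelps and Rodriguez \cite{PR} conjectured further that equality holds only for the constant multiples of $z^n+a$ with $|a|=1$. Tao \cite{Tao} proved Sendov's conjecture for large $n$, and Mazur \cite{Mazur} proved it for all $n$. See also \cite{Tao2} and \cite{BM}, the latter of which includes the case of equality. We will not use these results.

Much less is known about local maxima. Following Miller \cite{Miller}, we call $P\in S(n)$ \emph{locally extremal} if $d(Q)\le d(P)$ for every $Q\in S(n)$ whose roots are close enough to those of $P$. We call $P$ \emph{unexpected} if it is not one of the polynomials of Phelps and Rodriguez. Their polynomials were shown to be locally extremal in \cite{Miller2,VZ}. Borcea \cite{Borcea} showed that the natural candidate $z^n+z$ cannot be improved to first order, but is not locally extremal for $n=3,4,5$. Miller \cite{Miller} found, by numerical computation, unexpected locally extremal real polynomials
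\[
\int_\beta^z (w-a)^{n-3}(w^2+bw+c)\,dw\qquad(0<\beta<1)
\]
for $n=8,9,12,13,14,15,19,20$ and $26$. We know of no earlier example in any other degree.

Our main results are the following. In both, polynomials that differ only by a rotation and a constant factor are counted once.

\begin{theorem}\label{theorem1}
There is a constant $C>0$ such that, for every sufficiently large $n$, the set $S(n)$ contains at least $C\log n$ real locally extremal polynomials of the form
\[
P(z)=\int_\beta^z (w-a)^\nu(w^2+b_1w+b_2)^p(w^2+b_3w+b_4)^2\,dw
\quad\text{with }0<\beta<1,
\]
where $n-5=2p+\nu$ and $\nu\in\{0,1\}$. Each has two triple roots on the unit circle.
\end{theorem}

\begin{theorem}\label{theorem2}
Let $J$ be a nonempty open subinterval of $[7/8,1]$. There is a constant $C>0$ such that, for every sufficiently large $n$, the set $S(n)$ contains at least $Cn$ locally extremal polynomials with $d(P)\in J$ of the form
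\[
P(z)=\int_\beta^z (w-a_1)^{n-m-1}(w-a_2)^{m-1}(w-a_3)\,dw
\quad\text{with }0<\beta<1.
\]
Here $3\le m\le n/10$, and $a_2$ is a root of multiplicity $m$ on the unit circle.
\end{theorem}

All of these polynomials are unexpected, so only finitely many degrees lack an unexpected local extremum. We do not compute the thresholds for $n$. In particular, we do not decide whether such extrema exist for every $n\ge8$, nor whether Miller's particular form occurs infinitely often.

From \cite{Miller} we take the method of varying the critical points and combining the resulting inequalities with positive multipliers, with a second-order variable for the splitting of a multiple critical point. Miller requires the roots on the unit circle to be simple. We instead place a root of multiplicity at least $3$ where the unit circle crosses the circle of critical points. Such a root cannot split to first order, since its pieces would have to spread along both circles at once. Related analyses of multiple roots confined to one half-plane are due to Burke, Lewis and Overton \cite{BO,BLO}.

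Section \ref{section2} states four properties that make a polynomial locally extremal, and section \ref{section3} proves that they do. Sections \ref{section4} and \ref{section5} treat the polynomials of Theorem~\ref{theorem1}, and sections \ref{section6} and \ref{section7} treat those of Theorem~\ref{theorem2}.

\section{Properties}\label{section2}

Let $P$ be a polynomial of degree $n$ whose distinct critical points $\zeta_l$ have orders $k_l$. Let $D=\{|z-c|\le R\}$ be the smallest disk containing the roots of $P$. Its center lies in the convex hull of the roots on $\partial D$, so we may fix distinct roots $z_j\in\partial D$ and weights $\mu_j>0$ with
\[
\sum\mu_j=1\quad\text{and}\quad\sum\mu_j(z_j-c)=0.
\]
By conjugation, $\sum\mu_j/(z_j-c)=0$ as well. We call the $z_j$ \emph{contacts}. A contact that is a multiple root is a \emph{corner}. Our first three properties are
\begin{enumerate}[\bf A:]
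\item $P$ has a root $\beta$ whose distance from every critical point is the same number $r>0$.
\item Every other root is at distance less than $r$ from some critical point.
\item Each corner $z_j$ has multiplicity at least $3$, and $z_j-c$ and $z_j-\beta$ are linearly independent over the reals.
\end{enumerate}

A \emph{variation} is a list of complex numbers $\Delta_l$ and real numbers $\tau_l\ge0$, with $\tau_l=0$ whenever $k_l=1$ or $\zeta_l$ is a corner. Given a variation, put
\[
\phi(w)=\sum_l\left(-\frac{\Delta_l}{w-\zeta_l}+\frac{(\zeta_l-\beta)^2\tau_l}{(w-\zeta_l)^2}\right),
\qquad H(z)=\int_\beta^zP'(w)\phi(w)\,dw,
\]
so that $H$ is a polynomial. Put $\Delta z_j=-H(z_j)/P'(z_j)$ if the contact $z_j$ is simple, and $\Delta z_j=\Delta_l/k_l$ if it is the corner $\zeta_l$. The variation is \emph{admissible} if
\begin{gather}
H(z_j)=0\quad\text{for each corner }z_j,\label{2.1}\\
\Re\left[\frac{\Delta_l}{\zeta_l-\beta}\right]+\tau_l\ge0\quad\text{for each }l,\label{2.2}\\
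\sum_j\mu_j\,\Re\left[\frac{\Delta z_j}{z_j-c}\right]\le0.\label{2.3}
\end{gather}

Rotation about $\beta$ gives the \emph{trivial} variations $\Delta_l=iyk_l(\zeta_l-\beta)$, $\tau_l=0$, with $y$ real. For these, $H=iy(nP-(z-\beta)P')$ and $\Delta z_j=iy(z_j-\beta)$, so they are admissible. Our last property is
\begin{enumerate}[\bf A:]
\setcounter{enumi}{3}
\item Every admissible variation is trivial.
\end{enumerate}

\begin{theorem}\label{theorem3}
If $P$ satisfies properties A--D, then $P(c+Rz)$ is locally extremal in $S(n)$, and its value of $d$ is $r/R$.
\end{theorem}

\section{Proof of Theorem~\ref{theorem3}}\label{section3}

We may take $P'$ monic. Properties A and B give $d(P)=r$. Consider a sequence of polynomials $Q$ of degree $n$ with $d(Q)\ge r$, whose roots lie in $D$ and tend to those of $P$. It suffices to show that eventually the roots of $Q$ are the image of those of $P$ under a rigid motion.

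By property B, the root of $Q$ near $\beta$ is eventually at distance at least $r$ from all critical points of $Q$. Apply a rigid motion, tending to the identity, that takes this root to $\beta$ and puts the centroid of the critical points near $\zeta_1$ on the ray from $\beta$ through $\zeta_1$. Call the resulting polynomial $\hat P$, with $\hat P'$ monic. Its roots lie in a disk $\hat D$ of radius $R$ and center $\hat c\to c$. By the Gauss--Lucas theorem, so do its critical points.

Write the critical points near $\zeta_l$ as $\zeta_l+\delta_{ls}$ for $1\le s\le k_l$, and put
\[
\Delta_l=\sum_s\delta_{ls},\qquad t=\sum_l|\Delta_l|+\sum_{l,s}|\delta_{ls}|^2.
\]
If $t=0$ then $\hat P=P$, so we suppose that $t>0$ along a subsequence and seek a contradiction. The elementary symmetric functions of $\delta_{l1},\dots,\delta_{lk_l}$ are
\begin{equation}\label{3.1}
e_1=\Delta_l,\qquad e_2=-\tfrac12\sum_s\delta_{ls}^2+O(t^2),\qquad e_k=O(t^{3/2})\quad(k\ge3).
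\end{equation}
Hence $\hat P=P+O(t)$ coefficientwise. Since $|\zeta_l+\delta_{ls}-\beta|\ge r$, we have
\begin{equation}\label{3.2}
\Re\left[\frac{\delta_{ls}}{\zeta_l-\beta}\right]\ge-\frac{|\delta_{ls}|^2}{2r^2}.
\end{equation}
The left sides have sum $O(t)$, and therefore
\begin{equation}\label{3.3}
\Re\left[\frac{\delta_{ls}}{\zeta_l-\beta}\right]=O(t).
\end{equation}

For a simple contact $z_j$, let $\hat z_j$ be the nearby root of $\hat P$. For a corner $z_j=\zeta_l$, let $\hat z_j=\zeta_l+\Delta_l/k_l$. In both cases $\hat z_j\in\hat D$ and $\hat z_j=z_j+O(t)$. The contacts are controlled by

\begin{lemma}\label{lemma4}
\textup{(1)} We have $\sum\mu_j\Re[(\hat z_j-z_j)/(z_j-c)]\le O(t^2)$.

\textup{(2)} If $\zeta_l$ is a corner, then each $\delta_{ls}=O(t)$, and $\hat P(\zeta_l)=O(t^3)$.
\end{lemma}

\begin{proof}
A weighted sum of squared distances is least at the weighted mean, so
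\begin{align*}
R^2\ge\sum\mu_j|\hat z_j-\hat c|^2
&\ge\sum\mu_j|\hat z_j-c|^2-\Bigl|\sum\mu_j(\hat z_j-c)\Bigr|^2\\
&=R^2+2R^2\sum\mu_j\Re\left[\frac{\hat z_j-z_j}{z_j-c}\right]+O(t^2).
\end{align*}
This proves (1). It also shows that each of the nonnegative numbers $R^2-|\hat z_j-\hat c|^2$ is $O(t)$. Consequently
\begin{equation}\label{3.4}
\Re\bigl[(z-\hat z_j)\overline{(\hat z_j-\hat c)}\bigr]\le O(t)\quad\text{for all }z\in\hat D.
\end{equation}

Let $z_j=\zeta_l$ be a corner of multiplicity $m=k_l+1$. Apply \eqref{3.4} to the points $\zeta_l+\delta_{ls}$. The left sides have sum zero, so each is $O(t)$. Together with \eqref{3.3} and property C, this gives $\delta_{ls}=O(t)$.

Now put $\rho=|\hat P(\hat z_j)|^{1/m}$, and suppose that $\rho/t\to\infty$ along a subsequence. Along a further subsequence, $\hat P(\hat z_j+\rho z)/\rho^m$ converges locally uniformly to $u+vz^m$ with $uv\ne0$. As $m\ge3$, some zero $z$ of this limit has $\Re[z\overline{(z_j-c)}]>0$. By Hurwitz's theorem, $\hat P$ then has a root that violates \eqref{3.4}. Thus $\hat P(\hat z_j)=O(t^m)$. Since $\hat P'=O(t^{m-1})$ between $\hat z_j$ and $\zeta_l$, part (2) follows.
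\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
If $k_l=1$ or $\zeta_l$ is a corner, then $\sum_s|\delta_{ls}|^2=O(t^2)$, and we put $\tau_l=0$. Otherwise put $\tau_l=\sum_s|\delta_{ls}|^2/(2r^2)$. This defines a variation with
\[
\sum|\Delta_l|+2r^2\sum\tau_l=t+o(t).
\]
By \eqref{3.1} and \eqref{3.3}, $e_2=(\zeta_l-\beta)^2\tau_l+o(t)$. Hence $\hat P=P+H+o(t)$ and $\hat z_j=z_j+\Delta z_j+o(t)$. By Lemma~\ref{lemma4} and \eqref{3.2}, the variation satisfies \eqref{2.1}--\eqref{2.3} with errors $o(t)$.

Divide by $t$ and pass to a convergent subsequence. The limit is a nonzero admissible variation in which $\Delta_1/(\zeta_1-\beta)$ is real. Such a variation is not trivial, contrary to property D.
\end{proof}

\section{Calculations for real polynomials}\label{section4}

In this section $n\to\infty$, $L=\log n$, $\omega=e^{i\pi/3}$ and $n-5=2p+\nu$ with $\nu\in\{0,1\}$. Given real numbers $\xi=O(L)$ and $0<T=O(L)$, define $\psi_0\in(0,\pi)$ by $1-\cos\psi_0=T/n$, and put
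\begin{gather*}
\eta=1-e^{i\psi_0},\qquad \zeta=1-e^{-i(\pi/3+\xi/n)},\\
M(z)=z^\nu(z-\eta)^p(z-\bar\eta)^p,\qquad W(z)=(z-\zeta)^2(z-\bar\zeta)^2,\\
E(z)=\int_0^zM(w)W(w)\,dw,\qquad P(z)=E(z)-E(1).
\end{gather*}
Then $P$ is real and has property A with $\beta=r=1$. Note that $\eta\to0$, $\zeta\to\omega$ and $M(1)=W(1)=1$. Since $(z-\eta)(z-\bar\eta)=z^2-2(T/n)(z-1)$, we have, uniformly for $|z|\ge1/4$,
\begin{equation}\label{4.1}
M(z)=z^{n-5}\exp\bigl(T(z^{-2}-z^{-1})+o(1)\bigr),\qquad \frac{zM'(z)}{M(z)}=n+O(L).
\end{equation}

Write $\int^z$ for the integral along a radius from the circle $|w|=1/2$ out to $z$.

\begin{lemma}\label{lemma5}
Let $\phi$ be analytic with $|\phi|\le1$ for $|w|>1/4$. The following hold uniformly.

\textup{(1)} If $|z|\ge3/4$ and $z$ stays away from $\omega$ and $\bar\omega$, then
\[
n\int^zP'\phi\,dw=zP'(z)(\phi(z)+o(1)),\qquad nE(z)=zP'(z)(1+o(1)).
\]

\textup{(2)} If $z=\zeta e^{x/n}$ with $x=o(n)$, then
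\[
E(z)=3n^{-3}M(z)\bigl(x^2-2x+2+o(1+|x|^2)\bigr).
\]

\textup{(3)} We have
\[
\int^\zeta P'\phi\,dw=\frac{6M(\zeta)}{n^3}(\phi(\omega)+o(1)),\qquad
\int^\zeta\frac{P'(w)\,dw}{w-\zeta}=\frac{3\omega^2M(\zeta)}{n^2}(1+o(1)).
\]
\end{lemma}

\begin{proof}
The part of a path in $|w|\le1/2$ contributes exponentially less than $|M(z)|$. On the radius, substitute $w=ze^{-s/n}$. By \eqref{4.1}, $M(w)=M(z)e^{-s(1+O(L/n))}$.

In (1), the ratio $W(w)/W(z)$ is bounded, and tends to $1$ for bounded $s$. In (2) and (3), $w-\zeta$ is always $O((|x|+s)/n)$, and for bounded $s$ we have
\[
w-\zeta=\omega(x-s)(1+o(1))/n,\qquad(w-\bar\zeta)^2\to-3.
\]
The results follow from dominated convergence, $\omega^3=-1$, and $\int_0^\infty e^{-s}(x-s)^2\,ds=x^2-2x+2$.
\end{proof}

In particular $nE(1)\to1$, and
\begin{equation}\label{4.2}
E(\zeta)/E(1)=6n^{-2}M(\zeta)(1+o(1)).
\end{equation}
For the rest of this section, we assume that
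\begin{equation}\label{4.3}
P(\zeta)=0\quad\text{and}\quad T/L\to\kappa=25/49.
\end{equation}
Thus $\zeta$ and $\bar\zeta$ are triple roots, and $6M(\zeta)\sim n^2$. Let $z_*$ be a point of the unit circle with real part $-9/10$.

\begin{proposition}\label{prop6}
For large $n$, properties B and C hold and $1$ is interior to $D$. We may take the contacts and weights to be symmetric about the real axis, as follows: the corners $\zeta,\bar\zeta$ have weight $\mu_0$ each, and the other contacts are simple roots tending to $z_*$ or $\bar z_*$, of total weight $\mu_*$ near each. Moreover $c\to0$ and $\mu_0/\mu_*\to9/5$.
\end{proposition}

\begin{proof}
There are no roots in $|z|\le3/4$, where $E$ is exponentially small. By Lemma~\ref{lemma5}, roots $z$ that stay away from $\omega,\bar\omega$ satisfy $zP'(z)\to1$. By \eqref{4.1} and \eqref{4.2},
\begin{equation}\label{4.4}
\frac{n\log|z|}{L}=\kappa(1+X-2X^2)+o(1),\qquad \frac{n\log|\zeta|}{L}=\kappa+2+o(1),
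\end{equation}
where $X=\Re z$. Every point of the unit circle other than $\omega,\bar\omega$ is a limit of roots. Indeed, near such a point a branch of $(nE(z))^{1/n}$ tends to $z$, and Hurwitz's theorem applies.

Next let $z=\zeta e^{x/n}\ne\zeta$ be roots with $x=o(n)$. We claim that, for any $c'=O(L/n)$, eventually
\begin{equation}\label{4.5}
|z-c'|<|\zeta-c'|.
\end{equation}
We have $n\log|(z-c')/(\zeta-c')|=\Re x+O(L|x|/n)$. If $|x|\to\infty$, then $L|x|/n=o(\log|x|)$, and Lemma~\ref{lemma5} gives $\Re x\sim-2\log|x|$. This proves \eqref{4.5} in that case. If instead $x$ converges, its limit is a zero of
\[
e^x(x^2-2x+2)-2=x^2\Bigl(e^x-\int_0^12se^{sx}\,ds\Bigr).
\]
The triple zero at $0$ is accounted for by $\zeta$, so the limit is nonzero. For $x\ne0$ with $\Re x\ge0$, the integral has modulus less than $|e^x|$. The limit therefore has negative real part, and \eqref{4.5} follows.

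The center $c$ is real, and the above shows that $c$ and $R-1$ are $O(L/n)$. Write $c=aL/n$ and $R=1+bL/n$, and pass to a subsequence along which $a$ and $b$ converge. A root lies in $D$ only if $n\log|z|/L\le b+aX+o(1)$, with equality if it lies on $\partial D$. The function
\[
\ell(X)=\kappa(1+X-2X^2)+2\kappa(X+9/10)^2
\]
is linear, and $\ell(1/2)=\kappa+2$. By \eqref{4.4} and \eqref{4.5}, the disk corresponding to the line $\ell+o(1)$ contains all the roots, so $\lim b\le\ell(0)$. On the other hand, $\lim(b+aX)\ge\ell(X)$ at both $X=1/2$ and $X=-9/10$. Hence $b+aX\to\ell(X)$.

It follows that $1$ is interior to $D$, and that the roots on $\partial D$ other than $\zeta,\bar\zeta$ tend to $z_*$ or $\bar z_*$. Those roots are not critical points, so they are simple. Since $c\to0$, symmetric weights must satisfy $\frac12\mu_0-\frac9{10}\mu_*\to0$. Property C holds because $\zeta-c\to\omega$ and $\zeta-1\to\omega^2$.

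Finally, suppose that roots $z\ne1$ are at distance at least $1$ from every critical point. They stay away from $\omega,\bar\omega$, so $|z|\to1$ and $|P'(z)|\to1$. Every linear factor of $P'(z)$ has modulus at least $1$, so $|z-\zeta|$ and $|z-\bar\zeta|$ tend to $1$. Hence $z\to1$. The inequalities $|z-\zeta|\ge1$ and $|z-\bar\zeta|\ge1$ now give $\Re(z-1)\ge|z-1|/2$, so $\log|M(z)|\ge n|z-1|/3$ by \eqref{4.1}. But $nE/M$ converges uniformly near $1$ to an analytic function without zeros, so $E(z)=E(1)$ forces $\log|M(z)|=O(|z-1|)$. This contradiction proves property B.
\end{proof}

\begin{proposition}\label{prop7}
For large $n$, property D holds.
\end{proposition}

\begin{proof}
Given an admissible variation, write
\[
\phi=\phi_0-\frac{\Delta_+}{w-\zeta}-\frac{\Delta_-}{w-\bar\zeta}.
\]
The poles of $\phi_0$ are the points $v_l=1-e^{i\psi_l}$, where $\psi_l$ is $\pm\psi_0$ or (if $\nu=1$) $0$.

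For the moment, let $\phi_0$ be any analytic function with $|\phi_0|\le1$ on $|w|>1/4$. Define $H$ at each contact by integrating from $1$ to $1/2$, then along the shorter arc of $|w|=1/2$, and then out along a radius. Lemma~\ref{lemma5} and its proof give
\[
H(\zeta)=\frac{\phi_0(\omega)-\phi_0(1)+o(1)}{n}+\Bigl(\frac1{2\omega}+o(1)\Bigr)\Delta_++O(|\Delta_-|/n),
\]
and similarly at $\bar\zeta$. So \eqref{2.1} determines $\Delta_\pm=O(1/n)$ as linear functionals of $\phi_0$. Using Lemma~\ref{lemma5} again at the simple contacts, we find that at every contact
\begin{equation}\label{4.6}
n\,\Delta z_j/z_j=\phi_0(1)-\phi_0(z_j)+o(1).
\end{equation}

Consider the three linear functionals of $\phi_0$
\[
\mathcal A=-\frac n{\mu_*}\sum_j\frac{\mu_j\Delta z_j}{z_j-c},\qquad
\mathcal B_+=\frac{n\Delta_+}{2(\zeta-1)},\qquad
\mathcal B_-=\frac{n\Delta_-}{2(\bar\zeta-1)}.
\]
For our admissible variation, all three have nonnegative real part. Let $A(v)$ and $B_\pm(v)$ be their values at $\phi_0=\log(1-v/w)$, for $|v|<1/8$. These are analytic in $v$, and by symmetry $A(\bar v)=\overline{A(v)}$ and $B_-(\bar v)=\overline{B_+(v)}$. By \eqref{4.6}, uniformly,
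\begin{align*}
A(v)&\to\log(1+\tfrac95v+v^2)+\tfrac95\log(1-v+v^2)-\tfrac{28}5\log(1-v),\\
B_+(v)&\to\bar\omega\bigl(\log(1-v)-\log(1-\bar\omega v)\bigr).
\end{align*}

Now put $v=1-e^{i\psi}$, $y=1-\cos\psi$ and $Z(\psi)=\Re B_+(v)$, so that $\Re B_-(v)=Z(-\psi)$. Then
\begin{align*}
\Re A(v)&\to\tfrac12\log(1+6.08y+15.2y^2)+1.8\log(1-2y),\\
Z(\psi)&\to-\tfrac12\log\bigl(2\cos(\pi/3-\psi/2)\bigr)+\tfrac{\sqrt3}4\psi,\\
Z(\psi)+Z(-\psi)&\to-\tfrac12\log(1-2y).
\end{align*}
These functions extend analytically to a fixed neighborhood of $\psi=0$, where they converge with all derivatives. The first and third are even, so they are analytic in $y$.

Let $F=A+s(B_++B_-)$ and $G=\Re F(1-e^{i\psi})$, with the real number $s$ chosen so that $dG/dy=0$ at $y=T/n$. Since $T/n\to0$, we obtain
\[
s\to3.6-3.04=0.56,\qquad F'(0)\to5.6-2(0.56)=4.48,
\]
and, at $y=T/n$,
\[
\frac{d^2G}{dy^2}\to15.2-\frac{6.08^2}2-4(1.8-0.28)=-9.3632.
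\]
So for large $n$, with primes on $G$ denoting derivatives in $\psi$,
\begin{equation}\label{4.7}
s>0,\quad \Re[(v_l-1)F'(v_l)]<0,\quad G'(\psi_l)=0,\quad G''(\pm\psi_0)<0.
\end{equation}

Return to the given variation, and write $\Delta_l=(v_l-1)(a_l+ib_l)$ with $a_l,b_l$ real. The first two $v$-derivatives of $\log(1-v/w)$ are $-1/(w-v)$ and $-1/(w-v)^2$, and $dv/d\psi=i(v-1)$. Therefore
\begin{align*}
0&\le\Re[\mathcal A+s(\mathcal B_++\mathcal B_-)]
=\sum_l\Re\bigl[\Delta_lF'(v_l)-(v_l-1)^2\tau_lF''(v_l)\bigr]\\
&=\sum_l\Bigl((a_l+\tau_l)\Re[(v_l-1)F'(v_l)]+b_lG'(\psi_l)+\tau_lG''(\psi_l)\Bigr).
\end{align*}
Here $a_l+\tau_l\ge0$ by \eqref{2.2}, and $\tau_l=0$ if $\psi_l=0$. By \eqref{4.7}, every term is at most zero. Hence all $a_l=\tau_l=0$ and $\Re\mathcal B_\pm=0$. The last two equations now read
\[
\sum_lb_lZ'(\psi_l)=\sum_lb_lZ'(-\psi_l)=0.
\]

Since $Z''(0)\to1/2$, the odd part of $Z'$ is nonzero at $\psi_0$. The difference of the two equations therefore shows that the $b_l$ belonging to $\pm\psi_0$ are equal. Since $Z'''(0)\to-\sqrt3/2$, the even part of $Z'$ takes different values at $0$ and $\psi_0$. So if $\nu=1$, the sum of the equations is a nontrivial relation between that common value and the remaining $b_l$.

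In either case the admissible variations lie in a real line, which must be the line of trivial variations.
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{section5}

Propositions \ref{prop6} and \ref{prop7} apply to every sequence satisfying \eqref{4.3}. Hence there is an $\epsilon>0$ such that their conclusions hold whenever $n$ is large, $|\xi|\le10L$, $P(\zeta)=0$ and $|T/L-\kappa|<\epsilon$. We take $\epsilon<\kappa/2$. It remains to solve $P(\zeta)=0$.

We have $\log\zeta=i\pi/3+(\sqrt3-i)\xi/(2n)+O(L^2/n^2)$ and $\omega^{-2}-\omega^{-1}=-1$. By \eqref{4.1} and \eqref{4.2},
\[
\frac{E(\zeta)}{E(1)}=\exp\left(\frac{\sqrt3}2\xi-T+\log6-2L+i\Bigl(\frac{(n-5)\pi}3-\frac\xi2\Bigr)+o(1)\right).
\]
Choose
\[
\xi_0\in\tfrac23(n-5)\pi+4\pi\mathbb Z,\qquad T_0=\tfrac{\sqrt3}2\xi_0+\log6-2L,
\]
with $|T_0/L-\kappa|<\epsilon/2$. The numbers $T_0$ form a progression of difference $2\sqrt3\pi$, so there are at least $CL$ choices, for some $C>0$.

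On the square $|\xi-\xi_0|\le1$, $|T-T_0|\le1$, a continuous logarithm of $E(\zeta)/E(1)$ differs by $o(1)$ from the invertible real-linear map
\[
\tfrac12(\sqrt3-i)(\xi-\xi_0)-(T-T_0).
\]
By Brouwer's theorem it vanishes somewhere in the square, and there $P(\zeta)=0$.

By Theorem~\ref{theorem3}, the real polynomial $P(c+Rz)$ is locally extremal. Up to a constant factor it has the required form, with $\beta=(1-c)/R\in(0,1)$. Different squares give different angles $2\psi_0$ subtended at $\beta$ by the two critical points of order $p$, so the polynomials obtained are inequivalent.\qed

\section{Calculations for three critical points}\label{section6}

Fix $0<\lambda\le1/10$, and put $\sigma=1-\lambda$ and $r_*=\lambda^\lambda\sigma^\sigma$. Then $1/\sqrt2<r_*<\sigma$. Define
\[
U(z)=\sigma\log|z|+\lambda\log|1-z|,\qquad \Gamma=\{z:|z|\le\sigma,\ U(z)=\log r_*\}.
\]
Curves of this type are known as limits of zeros of sections of the binomial expansion \cite{JN}; we prove what we need directly.

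The derivative of $U$ with respect to $\log|z|$ is $\Re[(z-\sigma)/(z-1)]$. This is positive outside the closed disk with diameter $[\sigma,1]$, so $U$ increases along radii of the disk $|z|\le\sigma$. The curve $\Gamma$ contains $\sigma$, a unique negative point $-x$ with $x<\sigma$, and the point
\[
\beta_*=\tfrac12-ih,\qquad h=\sqrt{r_*^2-1/4}.
\]
Put $\alpha_0=1+2\Re[\beta_*^2]/x=1-(2r_*^2-1)/x$.

\begin{lemma}\label{lemma8}
\textup{(1)} We have $0<\alpha_0<1$.

\textup{(2)} The curve $\Gamma$ lies in the closed disk with diameter $[-x,1]$, and meets its boundary only at $-x$.

\textup{(3)} There is a point $\eta_*$ with $|\eta_*-\beta_*|=r_*$, $\Im\eta_*<0$ and $|\eta_*|<x$, together with numbers $\alpha>0$ and $\gamma\in(\sigma\alpha_0,1)$, such that
\begin{equation}\label{6.1}
\frac{\eta_*(\beta_*+x)}{\eta_*+x}=\gamma+\alpha(\eta_*-\sigma).
\end{equation}
\end{lemma}

\begin{proof}
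(1) We have $0<2r_*^2-1\le r_*^4$ and $\log r_*<-\lambda\log2$. So
\[
U(1-2r_*^2)\le(4\sigma+2\lambda)\log r_*+\lambda\log2<\log r_*,
\]
which gives $2r_*^2-1<x$.

(2) On the boundary circle, $|z|^2=x+(1-x)\Re z$ and $|1-z|^2=(1+x)(1-\Re z)$. So there $U$ is a concave function of $\Re z$. It equals $\log r_*$ at $-x$. It exceeds $\log r_*$ where $|z|=\sigma$, because $|1-z|>\lambda$ at those points. Thus $U>\log r_*$ on the part of the circle with $x<|z|\le\sigma$, and radial monotonicity gives (2).

(3) Take $\eta_*=u-iv$ on the given circle, close to $0$, with $v>0$. Then $k=|\eta_*|^2/v=u/v+2h$ is small and positive, so $u<0$ and $|\eta_*+x|<x$. Equation \eqref{6.1} determines real numbers $\alpha$ and $\gamma$. Taking imaginary parts, before and after multiplying by $\bar\eta_*$, gives
\begin{align*}
\alpha|\eta_*+x|^2&=x^2\alpha_0+hk(1+x),\\
(\gamma-\sigma\alpha)|\eta_*+x|^2&=k\bigl((x+\tfrac12)v-hu-hx\bigr).
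\end{align*}
Hence $\alpha>0$, and $(\gamma-\sigma\alpha_0)|\eta_*+x|^2$ equals
\[
\sigma\alpha_0(x^2-|\eta_*+x|^2)+k\bigl(h\sigma(1+x)-hx+(x+\tfrac12)v-hu\bigr),
\]
which is positive because $\sigma>x$. Finally, $\gamma\to\sigma\alpha_0<1$ as $\eta_*\to0$.
\end{proof}

Fix such an $\eta_*$. Now let $n\to\infty$ and $m/n\to\lambda$, and put $q=n-m-1$ and $\sigma_n=1-m/n$. For a parameter $\eta$ near $\eta_*$, define
\[
I_k(z)=\int_1^zw^k(1-w)^{m-1}\,dw,\qquad P=I_{q+1}-\eta I_q.
\]
The critical points of $P$ are $0$, $1$ and $\eta$, of orders $q$, $m-1$ and $1$, and the point $1$ is a root of multiplicity $m$. Differentiation verifies that
\begin{equation}\label{6.2}
(k+m)I_k=kI_{k-1}-z^k(1-z)^m.
\end{equation}
In particular,
\begin{equation}\label{6.3}
P=(\sigma_n-\eta)I_q-z^{q+1}(1-z)^m/n.
\end{equation}

Put $b_m=-I_q(0)=q!\,(m-1)!/(n-1)!$. By Stirling's formula, $(nb_m)^{1/n}\to r_*$. By \eqref{6.3}, the roots $z\ne1$ of $P$ are the solutions of
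\begin{equation}\label{6.4}
z^{q+1}(1-z)^mg_n(z)=nb_m,
\end{equation}
where
\[
g_n(z)=\frac1{\eta-\sigma_n}-\frac n{z-1}\int_0^1t^q\Bigl(\frac{1-tz}{1-z}\Bigr)^{m-1}dt.
\]

Let $\Omega$ be the set of $z$ for which the segment $[0,z]$ misses the closed disk with diameter $[\sigma,1]$. It is open and contains $\{|z|\le\sigma\}\setminus\{\sigma\}$. On a compact subset of $\Omega$, the integrand has modulus at most $t^{\epsilon n}$ for some $\epsilon>0$, by the formula for the radial derivative of $U$. Substituting $t=e^{-s/n}$, dominated convergence gives
\begin{equation}\label{6.5}
g_n(z)=\frac1{\eta-\sigma}-\frac1{z-\sigma}+o(1)=\frac{z-\eta}{(z-\sigma)(\eta-\sigma)}+o(1),
\end{equation}
locally uniformly in $\Omega$ and uniformly in $\eta$.

For the rest of this section, we assume that $\eta\to\eta_*$ and that $P$ has a root $\beta\to\beta_*$ with
\begin{equation}\label{6.6}
|\beta|=|\beta-1|=|\beta-\eta|.
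\end{equation}
This is property A, with $r=|\beta|$.

\begin{proposition}\label{prop9}
For large $n$, properties B and C hold. The disk $D$ tends to the disk with diameter $[-x,1]$. The point $1$ is a corner whose weight tends to $1/2$, and the other contacts are simple and tend to $-x$.
\end{proposition}

\begin{proof}
Iterating \eqref{6.2} gives
\[
I_q=-\frac{(1-z)^m}{n-1}\sum_{k=0}^qa_kz^{q-k},\qquad a_k=\prod_{j=0}^{k-1}\frac{q-j}{n-2-j}.
\]
Here $0<a_k\le(q/(n-2))^k$ and $a_k\to\sigma^k$. By \eqref{6.3}, for each $\epsilon>0$,
\[
\frac{-nP(z)}{z^{q+1}(1-z)^m}\to\frac{z-\eta_*}{z-\sigma}\quad\text{uniformly for }|z|\ge\sigma+\epsilon.
\]
So every limit $z$ of roots other than $1$ has $|z|\le\sigma$.

If $z\ne\sigma$, take $n$th roots of the moduli in \eqref{6.4} and use \eqref{6.5}. This gives $U(z)\ge\log r_*$, with equality unless $z=\eta_*$. But $U(\eta_*)<\log r_*$, because $|\eta_*|<x$. Thus all such limits lie on $\Gamma$. The point $-x$ is one of them, by Hurwitz's theorem applied to an $n$th root of \eqref{6.4}. The assertions about $D$ and the contacts, and property C, now follow from Lemma~\ref{lemma8}(2) and $\Im\beta_*\ne0$.

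Suppose that roots $z\ne\beta$ satisfy $|z|\ge r$ and $|1-z|\ge r$. Any limit of these roots lies on $\Gamma$, so it is at distance exactly $r_*$ from $0$ and from $1$. It is therefore $\beta_*$ or $\bar\beta_*$. By \eqref{6.4}, the nonnegative numbers $s_1=\log(|z|/r)$ and $s_2=\log(|1-z|/r)$ satisfy
\begin{equation}\label{6.7}
(q+1)s_1+ms_2=\log|g_n(\beta)/g_n(z)|.
\end{equation}

If $z\to\bar\beta_*$, the right side is eventually negative, since $|\bar\beta_*-\eta_*|>|\beta_*-\eta_*|$. If $z\to\beta_*$, the right side is $O(|z-\beta|)$. This is $O(s_1+s_2)$, because $\log|z|$ and $\log|1-z|$ are local coordinates at $\beta_*$. Then \eqref{6.7} forces $s_1=s_2=0$, so $z=\beta$. Both cases are contradictions, which proves property B.
\end{proof}

\begin{proposition}\label{prop10}
For large $n$, property D holds.
\end{proposition}

\begin{proof}
Take an admissible variation $\Delta_0,\Delta_1,\Delta_\eta$, with $\tau=\tau_0$. Let $\ell(z)=\ell(0)+\Lambda z$ be the affine function with $\ell(0)=\Delta_0/q$ and $\ell(1)=\Delta_1/(m-1)$, and put $\delta=\Delta_\eta-\ell(\eta)$. Then
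\[
H+\ell P'-n\Lambda P=-\delta I_q+\beta^2\tau(I_{q-1}-\eta I_{q-2}),
\]
since both sides vanish at $1$ and have the same derivative. So at a simple root $z$ we have $-H(z)/P'(z)=\ell(z)+u(z)$, where
\[
u(z)=\frac{\delta I_q(z)-\beta^2\tau\bigl(I_{q-1}(z)-\eta I_{q-2}(z)\bigr)}{P'(z)}.
\]
Put $u(1)=0$. Then $\Delta z_j=\ell(z_j)+u(z_j)$ at every contact, and $H(\beta)=0$ gives $\ell(\beta)=-u(\beta)$.

In the limits that follow, we drop the stars from $\beta_*$ and $\eta_*$. At a root, \eqref{6.3} gives $I_q$ explicitly, and \eqref{6.2} then gives $I_{q-1}$ and $I_{q-2}$. For roots tending to $z=\beta$ or $z=-x$, the result is that the coefficients of $\delta$ and $\tau$ converge:
\begin{equation}\label{6.8}
nu\to\frac{z(z-1)}{(\eta-\sigma)(z-\eta)}\,\delta+\frac{(z+\sigma)(z-1)}{\sigma^2z}\,\beta^2\tau.
\end{equation}

Let $Y=\sum\mu_j\Re[u(z_j)/(z_j-c)]$. Inequality \eqref{2.3} reads $\Re\Lambda+Y\le0$, and the inequalities \eqref{2.2} read
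\begin{gather*}
\Re\Lambda+\Re\Bigl[\frac{u(\beta)}\beta\Bigr]+\frac\tau q\ge0,\qquad
\Re\Lambda+\Re\Bigl[\frac{u(\beta)}{\beta-1}\Bigr]\ge0,\\
\Re\Lambda+\Re\Bigl[\frac{\delta-u(\beta)}{\eta-\beta}\Bigr]\ge0.
\end{gather*}
So the following real-linear forms in $(\delta,\tau)$ are all nonnegative:
\begin{gather*}
E_1=n\Bigl(\Re\Bigl[\frac{u(\beta)}\beta\Bigr]+\frac\tau q-Y\Bigr),\qquad
E_2=n\Bigl(\Re\Bigl[\frac{u(\beta)}{\beta-1}\Bigr]-Y\Bigr),\\
E_3=\Re\Bigl[\frac{\delta-u(\beta)}{\eta-\beta}\Bigr]-Y.
\end{gather*}

By Proposition~\ref{prop9}, $-nY$ tends to the real part of \eqref{6.8} at $z=-x$, divided by $1+x$. Hence the $E_k$ converge. In the limit, the $\delta$-parts of $E_1-E_2$ and $E_3$ are
\[
\Re\Bigl[\frac\delta{(\eta-\sigma)(\eta-\beta)}\Bigr]\quad\text{and}\quad\Re\Bigl[\frac\delta{\eta-\beta}\Bigr].
\]
These are independent, as $\eta$ is not real. The limit of $\gamma E_1+(1-\gamma)E_2+\alpha E_3$ has $\delta$-part
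\[
\Re\left[\frac\delta{(\eta-\sigma)(\eta-\beta)}\Bigl(\gamma-\frac{\eta(\beta+x)}{\eta+x}+\alpha(\eta-\sigma)\Bigr)\right]=0,
\]
by \eqref{6.1}. Its coefficient of $\tau$ is
\[
\frac\gamma\sigma+\frac1{\sigma^2}\Re\Bigl[(\beta+\sigma)(\beta-\gamma)+\beta^2\,\frac{\sigma-x}x\Bigr]=\frac{\sigma\alpha_0-\gamma}{2\sigma^2}<0.
\]

Because the $\delta$-parts have rank $2$, for large $n$ there are positive multipliers, close to $\gamma$, $1-\gamma$ and $\alpha$, that combine $E_1,E_2,E_3$ into a negative multiple of $\tau$. Hence $\tau=0$ and each $E_k=0$, and therefore $\delta=0$. It follows that $u=0$, $\ell(\beta)=0$ and $\Re\Lambda=0$, so the variation is trivial.
\end{proof}

\section{Proof of Theorem~\ref{theorem2}}\label{section7}

We first choose $\lambda$. The number $2r_*/(1+x)$ depends continuously on $\lambda$ and tends to $1$ as $\lambda\to0$. For $\lambda=1/10$ we have $0.7224<r_*<0.7225$ and $U(-0.655)<-0.33<\log r_*$, so
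\[
\frac{2r_*}{1+x}<\frac{1.445}{1.655}<\frac78.
\]
Thus $2r_*/(1+x)\in J$ for an open interval of $\lambda$.

Define $\theta_*\in(0,\pi/2)$ by $2r_*\cos\theta_*=1$, and put
\[
\Theta(\lambda)=(1-2\lambda)\cot\theta_*\,\log(\lambda/\sigma)-2\theta_*.
\]
This function is real-analytic and tends to $-\infty$ as $\lambda\to0$, so it is not constant on any interval. We may therefore fix $\lambda<1/10$ with $2r_*/(1+x)\in J$ and $\Theta(\lambda)/(2\pi)$ irrational.

Define $\theta_m\in(0,\pi/2)$ by $(2\cos\theta_m)^{-n}=nb_m$, and put $\Phi_m=(n-2m)\theta_m$. As $n\to\infty$ and $m/n\to\lambda$, we have $\theta_m\to\theta_*$. Also $b_{m+1}/b_m=m/q$, so $n(\theta_{m+1}-\theta_m)\to\cot\theta_*\log(\lambda/\sigma)$. Hence
\begin{equation}\label{7.1}
\Phi_{m+1}-\Phi_m\to\Theta(\lambda).
\end{equation}

For real parameters $y$ and $s$, put
\[
\theta=\theta_m+\frac yn,\qquad\beta=\frac{e^{-i\theta}}{2\cos\theta},\qquad\eta=\beta(1-e^{is}).
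\]
Then $1-\beta=\bar\beta$, and \eqref{6.6} holds. Let $s_*$ satisfy $\eta_*=\beta_*(1-e^{is_*})$. By \eqref{6.4}, the equation $P(\beta)=0$ is $\Psi_{n,m}(y,s)=e^{i\Phi_m}$, where
\[
\Psi_{n,m}(y,s)=\Bigl(\frac{\cos\theta_m}{\cos\theta}\Bigr)^ne^{-i(1-2m/n)y}g_n(\beta).
\]
By \eqref{6.5}, for bounded $y$ and $s$ near $s_*$, this converges uniformly to
\[
\Psi(y,s)=e^{(2h-i(1-2\lambda))y}\,\frac{\beta_*-\eta}{(\beta_*-\sigma)(\eta-\sigma)},\qquad\eta=\beta_*(1-e^{is}).
\]

Choose $y_*$ with $|\Psi(y_*,s_*)|=1$. At $(y_*,s_*)$, the partial derivatives of $\log\Psi$ are
\[
2i(\beta_*-\sigma)\quad\text{and}\quad\frac{i(\beta_*-\sigma)}{\eta_*-\sigma}.
\]
Their ratio is not real, so $\Psi$ is a homeomorphism on any small closed disk $N$ about $(y_*,s_*)$.

Propositions \ref{prop9} and \ref{prop10} apply to every sequence with the stated limits. We may therefore choose $N$ and $\epsilon>0$ so that, for large $n$ and $|m/n-\lambda|<\epsilon$, every solution of $P(\beta)=0$ in $N$ has the following features:
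\begin{itemize}
\item properties A--D hold, and $r/R\in J$;
\item the point $1$ is a corner;
\item $0<|\beta-c|<R$.
\end{itemize}
The last of these uses Lemma~\ref{lemma8}(2) and the fact that $\beta_*$ is a nonreal point of $\Gamma$.

There is an arc $\mathcal J$ of the unit circle about $\Psi(y_*,s_*)$, around each point of which $\Psi(\partial N)$ winds once. After decreasing $\epsilon$, the same is true of $\Psi_{n,m}(\partial N)$ for large $n$. So a solution in $N$ exists whenever $e^{i\Phi_m}\in\mathcal J$.

By irrationality, there is an integer $K$ such that any $K$ consecutive points of any orbit of the rotation by $\Theta(\lambda)$ include a point in the middle third of $\mathcal J$. Decrease $\epsilon$ once more. By \eqref{7.1}, for large $n$, any $K$ consecutive integers $m$ with $|m/n-\lambda|<\epsilon$ then include one with $e^{i\Phi_m}\in\mathcal J$. This gives at least $Cn$ values of $m$, and we may assume that they lie between $3$ and $n/10$.

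For each of them, Theorem~\ref{theorem3} shows that $P(c+Rz)$ is locally extremal, with $d=r/R\in J$. A rotation puts it in the required form, up to a constant factor. Different values of $m$ give inequivalent polynomials, since $m$ is the largest multiplicity of a root.\qed

\end{document}
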